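\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\EE{{\mathcal E}}
\def\QQ{{\mathcal Q}}
\def\NN{{\mathcal N}}
\def\dist{{\rm dist}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{\Large\bf The Brezis--V\'azquez problem for nonsmooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy of the extremal solution of $-\Delta u=\lambda f(u)$, with $f$ convex and superlinear, in bounded domains of $\R^n$ that need not be smooth. For smooth domains the energy is known to be finite. We show that in all large dimensions it can be infinite for a ball with a sequence of holes converging to its center. The solution even fails to lie in $L^{n/(n-N)}$, where $N$ is an absolute constant. We also show that the energy is finite in every bounded Lipschitz domain, in all dimensions.
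\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 35J61; Secondary 35B35, 35B65, 31B15.

\noindent{\bf Keywords and phrases}: Extremal solution, stable solution, Hardy inequality, perforated domain

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. Call $f\in C^1([0,\infty))$ \emph{admissible} if it is positive, nondecreasing and convex, and $f(t)/t\to\infty$ as $t\to\infty$. For such $f$ there is $\lambda^*\in(0,\infty)$ such that the problem
\begin{equation}\label{e:P}
-\Delta u=\lambda f(u)\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega),\quad u\ge0,
\end{equation}
has a bounded solution for $0<\lambda<\lambda^*$ and none for $\lambda>\lambda^*$. The smallest bounded solutions $u_\lambda$ increase with $\lambda$, and $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is called the \emph{extremal solution}. These definitions need no regularity of $\partial\Omega$; see Section \ref{s:prelim}.

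The extremal solution can be unbounded \cite{JL}. Brezis and V\'azquez \cite[Problem 1]{BV} asked whether, for some $\Omega$ and $f$, it can fail to belong to $H^1_0(\Omega)$. They worked with smooth domains, and for these the answer is no. This was proved by Nedev for $n\le5$ \cite{Ne} and for convex domains (see \cite{CS}), and by Villegas for $n=6$ \cite{Vi}. Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} proved it for $C^3$ domains in every dimension, and Erneta \cite{E1,E2} reached $C^{1,1}$ domains. The last two results depend on straightening the boundary. Nedev's argument in \cite{Ne} works in any bounded domain, but for $n\ge5$ it gives only
\begin{equation}\label{e:nedev}
u^*\in L^q(\Omega)\quad\text{for all }q<\frac{n}{n-4}.
\end{equation}
As far as we know, the question of Brezis and V\'azquez has remained open for nonsmooth domains in high dimensions, even for Lipschitz domains.

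In this paper we answer it both for general domains and for Lipschitz domains. The two answers are opposite. In general, one singular boundary point is enough to make the energy infinite.

\begin{theorem}\label{t:1}
There is an absolute constant $N$ with the following property. For every $n\ge2N$ there exist an admissible $f\in C^\infty([0,\infty))$ and pairwise disjoint closed balls $K_1,K_2,\dots$ in $B(0,1)\setminus\{0\}$, accumulating only at the origin, such that the extremal solution in the domain
$$\Omega=B(0,1)\setminus\Big(\{0\}\cup\bigcup_iK_i\Big)$$
satisfies:
\begin{itemize}
\item[(a)] $u^*$ is smooth in $\Omega$ and vanishes continuously on $\partial\Omega\setminus\{0\}$;
\item[(b)] $u^*\notin L^{n/(n-N)}(\Omega)$. In particular $u^*\notin L^2(\Omega)$ and $u^*\notin H^1_0(\Omega)$.
\end{itemize}
\end{theorem}

Thus \eqref{e:nedev} is optimal for general domains, up to the value of the constant $4$. No space $L^q$ with $q>1$ contains the extremal solutions of all domains in all dimensions.

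For the second theorem put $\delta(x)=\dist(x,\partial\Omega)$. Recall that $\Omega$ is a \emph{John domain} if there are $x_0\in\Omega$ and $c_J>0$ such that every $x\in\Omega$ is joined to $x_0$ by a curve $\sigma$, parametrized by arc length from $x$, with $\delta(\sigma(s))\ge c_Js$. We say that $\Omega$ supports \emph{Hardy's inequality} if
\begin{equation}\label{e:hardy}
\int_\Omega\frac{\varphi^2}{\delta^2}\le C_H\int_\Omega|\nabla\varphi|^2,\qquad\varphi\in H^1_0(\Omega).
\end{equation}
Bounded Lipschitz domains, and more generally bounded NTA domains, have both properties; see \cite{An} for \eqref{e:hardy}.

\begin{theorem}\label{t:2}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded John domain that supports Hardy's inequality. Then $u^*\in H^1_0(\Omega)$ for every admissible $f$.
\end{theorem}

Both proofs revolve around the function
$$b(t)=tf'(t)-f(t).$$
In every domain, stability bounds $\int b_+(u_\lambda)u_\lambda$, while the energy is $\lambda\int f(u_\lambda)u_\lambda$. So infinite energy can only come from values of $u$ at which $f$ is nearly linear. In a John domain such values contribute little on each Whitney ball, and \eqref{e:hardy} lets us add up these contributions. The same use of Hardy's inequality occurs in the quasi-additivity of capacity \cite[Part II, Section 7]{AE}. This proves Theorem \ref{t:2} in Section \ref{s:thm2}.

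In Theorem \ref{t:1}, $f$ alternates between a power and long stretches of its tangent lines. The proof has three ingredients. The first and main one is a subsolution that concentrates on a thin sheet and is then amplified along a hierarchy of grids, while satisfying a weighted Hardy inequality with an absolute constant (Proposition \ref{p:block}). The second is a stable solution of $-\Delta u+Vu=f(u)$, $V\ge0$, made of infinitely many such blocks (Proposition \ref{p:model}). The third is the replacement of $V$ by small holes of the right capacity (Proposition \ref{p:holes}). That holes can imitate a potential is classical \cite{CM,DM}. Here the error has to be corrected at each of infinitely many scales. The proof is completed in Section \ref{s:thm1}.

Other work on extremal solutions, surveyed in \cite{Du,Ca}, mostly concerns their boundedness. Unbounded extremal solutions with specially designed nonlinearities have been constructed in smooth domains, for instance in \cite{YZ}; these have finite energy. We do not address boundedness in nonsmooth domains. We have not computed $N$, and our proof makes it very large. The least dimension in which the energy can be infinite remains unknown.

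Notation and constants: $B_r=B(0,r)$, and $\av{g}{A}$ is the mean of $g$ over $A$. In Sections \ref{s:block}--\ref{s:thm1}, $c$, $C$ and $C_0$ are positive absolute constants. They do not depend on the parameters $\gamma,n,L$ introduced there. The constants $c_n$, $C_n$ and $R_n$ may depend on $n$ and $\gamma$, but not on $L$. Only $C_0$ and $R_n$ keep their values from line to line. Differential inequalities for $C^{1,1}$ functions are meant almost everywhere.

\section{Preliminaries about minimal solutions}\label{s:prelim}

Let $\Omega$ be a bounded domain with Green operator $G_\Omega$, and let $f$ be admissible. Suppose that $w\in C^2(\Omega)$ is bounded and nonnegative, and $-\Delta w\ge\lambda f(w)$. Exhausting $\Omega$ by smooth domains gives $w\ge\lambda G_\Omega f(w)$. Hence the iterates $v_0=0$, $v_{i+1}=\lambda G_\Omega f(v_i)$ increase to the smallest bounded solution $u_\lambda$ of \eqref{e:P}, and $u_\lambda\le w$. For small $\lambda$ we can take $w=G_\Omega1$, and a solution for $\lambda'$ serves as $w$ for all $\lambda<\lambda'$. Testing with the first eigenfunction shows that $\lambda^*<\infty$.

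If $\lambda<\lambda'<\lambda^*$, then $u_{\lambda'}-u_\lambda$ is a positive supersolution of $-\Delta-\lambda f'(u_\lambda)$. Therefore $u_\lambda$ is \emph{stable}:
\begin{equation}\label{e:stable}
\lambda\int_\Omega f'(u_\lambda)\varphi^2\le\int_\Omega|\nabla\varphi|^2,\qquad\varphi\in H^1_0(\Omega).
\end{equation}
The choice $\varphi=u_\lambda$ gives $\int b(u_\lambda)u_\lambda\le0$. The function $b$ is nondecreasing, $b\ge-f(0)$, and $b(t)\to\infty$ because $(f/t)'=b/t^2$. It follows that
\begin{equation}\label{e:budget}
\sup_{\lambda<\lambda^*}\int_\Omega\big(1+b_+(u_\lambda)\big)u_\lambda<\infty.
\end{equation}

We recall Nedev's proof of \eqref{e:nedev}, to show that it does not involve $\partial\Omega$. Put $\tilde f=f-f(0)$ and $H(t)=\int_0^t(f')^2$, so that $H\le f'\tilde f$. Take $\varphi=\tilde f(u)$ in \eqref{e:stable}, where $u=u_\lambda$, and test the equation with $H(u)$. This gives
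$$\int\tilde f(u)\big(f'\tilde f-H\big)(u)\le f(0)\int f'(u)\tilde f(u).$$
Since $(f'\tilde f-H)/f'\to\infty$ and $f'(t)\ge\tilde f(t)/t$, the integrals $\int f(u)^2/(1+u)$ are bounded. So a bound for $u$ in $L^q$ gives one for $f(u)$ in $L^{2q/(q+1)}$. The kernel of $G_\Omega$ is dominated by the Newtonian kernel, and iteration from $q=1$ yields \eqref{e:nedev}.

We will use two results from the literature. The first is an interior estimate.

\begin{theorem}[{\cite[Theorem 1.2]{CFRS}}]\label{t:cfrs}
Let $u\in C^2(B_1)$ be a stable solution of $-\Delta u=g(u)$ in $B_1\subset\R^n$, where $g$ is locally Lipschitz and nonnegative. Then $\|\nabla u\|_{L^{2+\eps_0}(B_{1/2})}\le C_n\|u\|_{L^1(B_1)}$, where $\eps_0>0$ depends only on $n$.
\end{theorem}

The second is the approximation of a potential by holes. One places a ball at the center of each small lattice cube $Q$, with relative capacity $\int_QV$.

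\begin{theorem}[\cite{DM}; see \cite{CM} for constant $V$]\label{t:dm}
Let $O\subset\R^n$, $n\ge3$, be bounded and open, and let $0\le V\in L^\infty(O)$. There are sets $F_i\subset O$, each a finite union of disjoint closed balls lying within distance $\sqrt n/i$ of the support of $V$, with the following property. For every $g\in H^{-1}(O)$, the solutions $v_i\in H^1_0(O\setminus F_i)$ of $-\Delta v_i=g$, extended by zero, converge weakly in $H^1_0(O)$ to the solution of $-\Delta v+Vv=g$.
\end{theorem}

Let $0\le V''\in L^\infty(O)$. Let $G_i$ be the Dirichlet inverse of $-\Delta+V''$ in $O\setminus F_i$, and $G_\infty$ that of $-\Delta+V+V''$ in $O$. Then
\begin{equation}\label{e:norm}
\|G_i-G_\infty\|_{L^2(O)\to L^2(O)}\to0.
\end{equation}
Indeed, let $g_i\to g$ weakly in $L^2$. Along a subsequence $v_i=G_ig_i$ converges in $L^2$ to some $v$, and then $g_i-V''v_i\to g-V''v$ in $H^{-1}$. By the theorem $v=G_\infty g$. As $G_\infty$ is compact, \eqref{e:norm} follows.

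\section{The building block}\label{s:block}

In this section we construct a subsolution that climbs from one constant level to a much higher one. Let $\gamma\ge3$ be an integer and put
$$m=4\gamma+4,\qquad p=1+\frac2\gamma,\qquad N=3m+7.$$
Let $n\ge2N$ and $k=n-m-7$, so that $m\ge16$ and $k\ge5m+7$. We write $x=(y,\xi,z)\in\R^m\times\R^7\times\R^k$, and set
$$a(t)=\min(t,1)^{2/\gamma},\qquad\Pi(t)=t\min(t,1)^p.$$

Fix a smooth convex function $M$ on $[0,\infty)$ with $M(t)=1$ for $t\le1/2$ and $M(t)=t$ for $t\ge3/2$. The smoothed maximum $\mu(s,t)=sM(t/s)$, $s>0$, $t\ge0$, is convex and homogeneous of degree one. Its partial derivatives lie in $[0,1]$, and $\max(s,t)\le\mu(s,t)\le s+t$.

\begin{lemma}\label{l:elem}
{\rm(a)} Let $v_1>0$ and $v_2\ge0$ be of class $C^{1,1}$ and satisfy $-\Delta v\le Aa(v)v$, where $A\ge0$ is a constant. Then $\mu(v_1,v_2)$ satisfies the same inequality.

{\rm(b)} Let $E\subset\R^d$ be closed and convex, $1\le t\le2$, and $\beta=(t^2-\dist(\cdot,E)^2)_+^2$. Then $\beta\in C^{1,1}$ and $-\Delta\beta\le\frac12(d+2)^2\beta$. Moreover $-\Delta\beta\le0$ where $\beta\le4/(d+2)^2$.
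\end{lemma}
\pf (a) By convexity, the monotonicity of $a$ and Euler's identity,
$$-\Delta\mu\le\sum_i\partial_i\mu\,(-\Delta v_i)\le Aa(\mu)\sum_iv_i\partial_i\mu=Aa(\mu)\mu.$$

(b) The function $\sigma=\dist(\cdot,E)^2$ is $C^{1,1}$, with $\Delta\sigma\le2d$ and $|\nabla\sigma|^2=4\sigma$. Where $s=t^2-\sigma>0$,
$$-\Delta\beta=2s\Delta\sigma-8\sigma\le4(d+2)s-8\le\tfrac12(d+2)^2s^2.$$
Both claims follow. \qed

\begin{proposition}\label{p:block}
There are an absolute constant $C_0$ and a constant $R_n\ge1$ such that the following holds for all sufficiently large $L=2^I$, $I$ an integer. With $h=L^{k/2-m}$ and $P=B_{2\sqrt L}$, there is $U\in C^{1,1}(\R^n)$ such that:
\begin{itemize}
\item[(a)] $L^{-\gamma}\le U\le h$, $U=L^{-\gamma}$ outside $B_{R_nL}$, and $U=h$ on $P$;
\item[(b)] $-\Delta U\le50\,a(U)U$;
\item[(c)] for every Lipschitz function $\eta$ with compact support in $\R^n$,
$$\int_{\{U>L^{-\gamma}\}}\Pi(U)\eta^2+Lh^2\av{\eta^2}{P}\le C_0\int U^2|\nabla\eta|^2.$$
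\end{itemize}
\end{proposition}

\pf Throughout, $L$ is large in terms of $n$.

\medskip\noindent
\emph{Step 1: definition of $U$, and proof of (a) and (b).}
There are four pieces.

\emph{The sheet.} Fix a smooth $D\ge0$ on $\R^{7+k}$ that vanishes on the ball of radius $7$, tends to infinity at infinity, and satisfies $\Delta D\le2$. Put
$$\rho^2=m^2+|y|^2+L^2D\big((\xi,z)/L\big),\qquad w_0=(2m/\rho)^\gamma,\qquad U_0=\mu(L^{-\gamma},w_0).$$
Since $\Delta(\rho^2)\le2m+2$ and $\rho\ge m$,
$$-\Delta w_0\le\gamma(m+1)\rho^{-2}w_0\le m^2\rho^{-2}w_0\le a(w_0)w_0.$$
By Lemma \ref{l:elem}(a), $-\Delta U_0\le a(U_0)U_0$. The set $E=\{w_0>L^{-\gamma}/2\}$ lies in a ball $B_{R_nL}$. We have $U_0=L^{-\gamma}$ outside $E$, and $U_0\le3w_0$ in $E$. On
$$Z=\{|y|\le m,\ |\xi|\le6L,\ |z|\le2L\}$$
we have $\rho^2\le2m^2$, and so $U_0\ge w_0\ge1$.

\emph{The grids.} For $0\le i\le I$ let $\QQ_i$ be the family of closed dyadic subcubes of $[0,L]^7$ of side $2^i$. Call their edges the edges of level $i$, and let $\Gamma_i$ be the union of these edges. Note that $\Gamma_{i+1}\subset\Gamma_i$. With $t_i=1+1/(i+1)$ and $\theta_i(s)=(t_i^2-s^2)_+^2$, put
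$$w_1=\sum_{i=1}^I32^i\,\theta_i(2|y|/m)\,\theta_i(|z|/L)\sum_{e\text{ of level }i}\theta_i(\dist(\xi,e)).$$
The inner sum is at most $C$. The support of $w_1$ lies in $Z$. Lemma \ref{l:elem}(b), applied in each group of variables, gives
$$-\Delta w_1\le\Big(\frac{2(m+2)^2}{m^2}+\frac{(k+2)^2}{2L^2}+\frac{81}2\Big)w_1\le50w_1.$$

\emph{The funnel.} With $\theta(s)=(1-s^2)_+^2$, put
$$\omega(z)=\Big(\frac{L^2}{L+|z|^2}\Big)^{(k-1)/4},\qquad w_2=\theta(2|y|/m)\,\theta(|\xi|)\,\theta(|z|/L)\,\omega(z).$$
The support of $w_2$ is $Z'=\{|y|\le m/2,\ |\xi|\le1,\ |z|\le L\}\subset Z$. We have $-\Delta\omega\le k^2\omega/L$. The gradients of $\omega$ and $\theta(|z|/L)$ point in the same direction. So we again get $-\Delta w_2\le50w_2$.

\emph{The platform.} Put
$$\Phi(x)=\theta(\dist(x,B_2)),\qquad w_3=h\,\Phi(x/\sqrt L).$$
The support of $w_3$ lies in $E$. By Lemma \ref{l:elem}(b), $-\Delta w_3\le w_3$ everywhere, and $-\Delta w_3\le0$ where $w_3\le1$. So $-\Delta w_3\le a(w_3)w_3$.

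Now define
$$U=\mu(U_0+w_1+w_2,\ w_3).$$
Since $a(U_0)=1$ on $Z$, the first argument satisfies $-\Delta v\le50a(v)v$. So (b) follows from Lemma \ref{l:elem}(a). Further,
$$U_0+w_1+w_2\le1+2^\gamma+CL^5+L^{(k-1)/4}\le h/2.$$
Hence $U\le h$, with equality on $P$. Outside $E$ we have $U=L^{-\gamma}$. This proves (a).

For the rest of the proof let $\EE=\int U^2|\nabla\eta|^2$ and $w=w_1+w_2+w_3$. We have $U\le U_0+w$. Also $\Pi(2t)\le8\Pi(t)$, $\Pi(t)\le a(t)t^2$ and $\Pi(t)\le t$. Distinguishing the cases $w\le U_0$ and $w>U_0$, we get
\begin{equation}\label{e:split}
\int_{\{U>L^{-\gamma}\}}\Pi(U)\eta^2\le8\int_Ea(U_0)U_0^2\eta^2+2\int w\eta^2.
\end{equation}

\medskip\noindent
\emph{Step 2: the sheet.}
We have $y\cdot\nabla_yU_0\ge-\gamma w_0\ge-\gamma U_0$. Therefore
$${\rm div}_y\Big(\frac{U_0^2y}{\rho^2}\Big)\ge(m-2-2\gamma)\frac{U_0^2}{\rho^2}=\frac m2\,\frac{U_0^2}{\rho^2}.$$
Multiply by $\eta^2$, integrate by parts, and use $|y|\le\rho$ and the Cauchy--Schwarz inequality. The result is
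$$\int U_0^2\rho^{-2}\eta^2\le16m^{-2}\EE.$$
On $E$ we have $a(U_0)\le(3w_0)^{2/\gamma}\le12m^2\rho^{-2}$, and on $Z$ we have $U_0^2\rho^{-2}\ge1/(2m^2)$. Hence
\begin{equation}\label{e:sheet}
\int_Ea(U_0)U_0^2\eta^2\le192\,\EE,\qquad\int_Z\eta^2\le32\,\EE.
\end{equation}

\medskip\noindent
\emph{Step 3: the grids.}
For $|y|\le m$ and $|z|\le2L$ let
$$J(y,z)=\int_{|\xi|\le6L}\big(\eta^2+U^2|\nabla\eta|^2\big)\,d\xi.$$
By \eqref{e:sheet}, $\int J\,dy\,dz\le33\,\EE$. Let $T_l=\{\xi:\dist(\xi,\Gamma_l)<t_{l+1}\}$. Fix $0\le i\le I$ and $(y,z)$ with
\begin{equation}\label{e:slice}
\max(2|y|/m,\ |z|/L)<t_{i+1}.
\end{equation}
We claim that
\begin{equation}\label{e:claim}
\int_{T_i}\eta^2\,d\xi\le C\,2^{-6i}J,\qquad J=J(y,z).
\end{equation}
The argument takes place in $\R^7$, so its constants are absolute.

We have $\theta_l\ge(l+1)^{-4}$ on $[0,t_{l+1}]$. Consequently
\begin{equation}\label{e:lower}
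U(y,\xi,z)\ge(l+1)^{-12}32^l\quad\text{for }\xi\in T_l,\ 0\le l\le i;
\end{equation}
for $l=0$ this is the bound $U_0\ge1$ on $Z$. Thus
\begin{equation}\label{e:grad}
\int_{T_l}|\nabla_\xi\eta|^2\,d\xi\le(l+1)^{24}\,2^{-10l}J,\qquad0\le l\le i.
\end{equation}

For a lattice point $v$, let $\eta_v$ be the mean of $\eta(y,\cdot,z)$ over the unit ball centered at $v$. For an edge $e$ of level $l$, let $T_e$ be its $t_{l+1}$-neighborhood. This is a convex set of diameter and volume at most $C2^l$, and it contains the unit balls around the endpoints of $e$. For $Q\in\QQ_l$ let $v(Q)$ be the vertex of $Q$ closest to the origin, and put
$$\NN(Q)=\sum_{e\text{ edge of }Q}\int_{T_e}|\nabla_\xi\eta|^2\,d\xi.$$
Then $\sum_{Q\in\QQ_l}\NN(Q)\le C\int_{T_l}|\nabla_\xi\eta|^2$. Apply Poincar\'e's inequality for convex sets on each $T_e$. Any two vertices of $Q$ are joined by at most seven edges. So for every vertex $v$ and every edge $e$ of $Q$,
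\begin{equation}\label{e:cube}
|\eta_v-\eta_{v(Q)}|^2\le C4^l\NN(Q),\qquad\int_{T_e}\eta^2\,d\xi\le C2^l\eta_{v(Q)}^2+C8^l\NN(Q).
\end{equation}

Define $\sigma_l\ge0$ by
$$\sigma_l^2=2^{7l}\sum_{Q\in\QQ_l}\eta_{v(Q)}^2.$$
Clearly $\sigma_0^2\le CJ$. Each cube of $\QQ_{l+1}$ has $2^7$ children $Q'$. The points $v(Q')$ are the vertices of one of these children, and one of them is the distinguished vertex of the parent. Minkowski's inequality, \eqref{e:cube} and \eqref{e:grad} give, for $l<i$,
$$|\sigma_{l+1}-\sigma_l|\le C\Big(2^{9l}\int_{T_l}|\nabla_\xi\eta|^2\Big)^{1/2}\le C(l+1)^{12}\,2^{-l/2}J^{1/2}.$$
These bounds are summable, so $\sigma_i^2\le CJ$. Summing the second inequality in \eqref{e:cube} over $\QQ_i$, we find
$$\int_{T_i}\eta^2\,d\xi\le C2^{-6i}\sigma_i^2+C(i+1)^{24}2^{-7i}J\le C2^{-6i}J.$$
This is \eqref{e:claim}.

The term of index $i+1$ in $w_1$ is at most $C32^i$. It vanishes unless \eqref{e:slice} holds and $\xi\in T_i$. Hence
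\begin{equation}\label{e:w1}
\int w_1\eta^2\le C\sum_i32^i\,2^{-6i}\int J\,dy\,dz\le C\EE.
\end{equation}
Points of $Z'$ satisfy \eqref{e:slice} with $i=I$, and have $\xi\in T_I$. So \eqref{e:claim} and \eqref{e:lower} also give
\begin{equation}\label{e:top}
\int_{Z'}\eta^2\le CL^{-6}\EE,\qquad U\ge L^4\ \text{ on }Z'.
\end{equation}

\medskip\noindent
\emph{Step 4: the funnel.}
For $s\in\{1,2\}$ we have ${\rm div}(\omega^sz)\ge(k-s(k-1)/2)\omega^s\ge\omega^s$. As in Step 2,
$$\int\omega^sg^2\,dz\le4\int\omega^s|z|^2|\nabla g|^2\,dz$$
for compactly supported Lipschitz $g$. Take for $g$ the product of $\eta(y,\xi,\cdot)$ and a cutoff that equals $1$ for $|z|\le L/2$ and $0$ for $|z|\ge3L/4$. Since $\omega\le C_n$ for $|z|\ge L/2$, we obtain
\begin{equation}\label{e:funnel}
\int_{|z|\le L}\omega^s\eta^2\,dz\le C_nL^2\int_{|z|\le3L/4}\omega^s|\nabla\eta|^2\,dz+C_n\int_{|z|\le L}\eta^2\,dz.
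\end{equation}

First take $s=1$, multiply by $\theta(2|y|/m)\theta(|\xi|)$, and integrate. By \eqref{e:top}, $w_2\le U\le L^{-4}U^2$ on $Z'$. Therefore
\begin{equation}\label{e:w2}
\int w_2\eta^2\le C_nL^2\int_{Z'}w_2|\nabla\eta|^2+C_n\int_{Z'}\eta^2\le C_nL^{-2}\EE.
\end{equation}

Next take $s=2$ and integrate over $Y=\{|y|\le1,\ |\xi|\le1/2\}$. On $Y\times\{|z|\le3L/4\}$ we have $U\ge w_2\ge c\,\omega$, so the right-hand side is at most $C_nL^2\EE$. On $\Sigma=Y\times\{|z|\le\sqrt L\}$ we have $\omega^2\ge c_nL^{(k-1)/2}$, and $|\Sigma|=c_nL^{k/2}$. Hence
\begin{equation}\label{e:sigma}
\av{\eta^2}{\Sigma}\le C_nL^{5/2-k}\EE.
\end{equation}

\medskip\noindent
\emph{Step 5: the platform.}
Since $U=h$ on $P$, Poincar\'e's inequality gives $\int_P|\eta-\av{\eta}{P}|^2\le C_nLh^{-2}\EE$. As $\Sigma\subset P$ and $k\ge5m+7$, it follows from \eqref{e:sigma} that
\begin{equation}\label{e:P-mean}
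\av{\eta^2}{P}\le C_n\big(L^{5/2-k}+L^{1-k/2}h^{-2}\big)\EE\le C_nL^{5/2-k}\EE.
\end{equation}
In particular $Lh^2\av{\eta^2}{P}\le C_nL^{7/2-2m}\EE\le\EE$.

For $1\le|x|\le3$, $\Phi$ is comparable to $s^2$, where $s=3-|x|$. If $g(2)=0$, integration by parts gives $\int_0^2s^2g^2\,ds\le\frac49\int_0^2s^4(g')^2\,ds$. Apply this along rays, with a cutoff that equals $1$ for $s\le1$. For every Lipschitz $g$ on $\R^n$ we get
$$\int\Phi g^2\le C_n\int\Phi^2|\nabla g|^2+C_n\int_{B_2}g^2.$$
Rescaling, and using $U\ge w_3$ and \eqref{e:P-mean}, we obtain
\begin{equation}\label{e:w3}
\int w_3\eta^2\le C_n\big(Lh^{-1}+hL^{n/2+5/2-k}\big)\EE=C_n\big(Lh^{-1}+L^{6-m/2}\big)\EE.
\end{equation}

For large $L$ the right-hand sides of \eqref{e:w2} and \eqref{e:w3} are at most $\EE$. Now (c) follows from \eqref{e:split}, \eqref{e:sheet} and \eqref{e:w1}, with an absolute $C_0$. \qed

From now on we fix an integer
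\begin{equation}\label{e:gamma}
\gamma\ge\max(3,\ 3600\,C_0).
\end{equation}
This fixes $m$, $p$ and the constant $N$ of Theorem \ref{t:1}. Let $n\ge2N$ and $q=n/(n-N)$, so that $1<q\le2$.

\section{A stable solution with a potential}\label{s:model}

We now place each block on the platform of the previous one. The next lemma lets us add their Hardy inequalities.

\begin{lemma}\label{l:anchor}
Let $\nu$ be a finite measure on $\overline B_\rho$, and let $w\ge0$ be bounded and equal to $1$ outside $B_\rho$. Suppose that $\int\eta^2d\nu\le C_0\int w|\nabla\eta|^2$ for all compactly supported Lipschitz $\eta$. Then, for $r\ge16\rho$ and every Lipschitz $\eta$,
$$\int\eta^2d\nu\le3C_0\int_{B_r}w|\nabla\eta|^2+C_n\rho^{n-2}\av{\eta^2}{B_r\setminus B_{r/8}}.$$
\end{lemma}
\pf Let $r/8\le s\le r$ and $A=B_s\setminus B_\rho$. Let $\zeta$ be the capacitary potential of $B_\rho$ in $B_s$, and let $\kappa=\int|\nabla\zeta|^2\le C_n\rho^{n-2}$ be the capacity. Integration by parts gives
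$$\int_A|\nabla(\zeta\eta)|^2=\int_A\zeta^2|\nabla\eta|^2+\kappa\av{\eta^2}{\partial B_\rho}.$$
The Cauchy--Schwarz inequality along radii gives
$$\kappa\av{\eta^2}{\partial B_\rho}\le2\int_A|\nabla\eta|^2+2\kappa\av{\eta^2}{\partial B_s}.$$
Apply the hypothesis to $\zeta\eta$, and average over $s$ with weight $s^{n-1}$. \qed

\begin{proposition}\label{p:model}
There are a ball $B$ centered at $0$, an admissible $f\in C^\infty([0,\infty))$ with $\int_0^\infty dt/f(t)<\infty$, radii $r_j\downarrow0$ with $r_{j+1}\le r_j/16$ and $\overline B_{r_0}\subset B$, and functions $u,\psi,V,S$ with the following properties.
\begin{itemize}
\item[(a)] Away from the origin, $u$ and $\psi$ are continuous on $\overline B$ and of class $H^1$, and $V$ and $S$ are bounded and nonnegative. The functions $u,\psi$ are positive in $B\setminus\{0\}$ and vanish on $\partial B$. In $B\setminus\{0\}$,
\begin{equation}\label{e:system}
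-\Delta u+Vu=f(u),\qquad-\Delta\psi+(V-f'(u))\psi=S.
\end{equation}
\item[(b)] $V=0$ outside $B_{r_0}$. For $r_j/16\le|x|\le r_j$, $u$ equals a constant $H_j\ge1$. The function $S$ is smooth in $B\setminus\{0\}$, and positive for $r_j/4\le|x|\le3r_j/8$, $j\ge1$.
\item[(c)] $u\notin L^q(B)$.
\item[(d)] There are Lipschitz functions $0\le\chi_j\le1$, equal to $0$ near the origin and to $1$ outside $B_{r_j}$, such that $\int(u+1)^2|\nabla\chi_j|^2\to0$.
\end{itemize}
\end{proposition}

\pf \emph{Step 1: the scales.}
Let $g_1(t)=t^p$ for $0\le t\le1$, and $g_1(t)=1+p(t-1)$ for $t\ge1$. Then $g_1(t)\ge a(t)t$. Put $H_0=\ell_0=\kappa_0=1$, and let $r_0\ge16R_n$ be a large constant depending on $n$. We choose large powers of two $L_1,L_2,\dots$ inductively, with $\sqrt{L_j}\ge8R_n$, and define
$$h_j=L_j^{k/2-m},\qquad\alpha_j=H_{j-1}L_j^\gamma,\qquad H_j=\alpha_jh_j,\qquad\kappa_j=g_1(h_j)/h_j\in[1,2],$$
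$$\ell_j=\frac{\ell_{j-1}}{L_j\sqrt{\kappa_{j-1}}},\qquad r_j=2\sqrt{L_j}\,\ell_j.$$
For $j\ge0$ let
$$P_j=B_{r_j},\qquad A_j=P_j\setminus\overline B_{r_j/8},\qquad c_j=H_j^2\ell_j^{n-2}.$$
Then $r_{j+1}\le R_n\ell_j\le r_j/16$ and $H_{j+1}\ge2H_j$. Also
$$c_j\le L_j^{2\gamma-3m-5}c_{j-1},$$
so $c_j\to0$. Since $k/2-m=(n-N)/2$, the quantity $H_j^q|P_j|$ equals $L_j^{q\gamma}$ times a positive factor that does not depend on $L_j$. We take $L_j$ so large that
\begin{equation}\label{e:mass}
H_j^q|P_j|\ge j.
\end{equation}

\medskip\noindent
\emph{Step 2: the nonlinearity.}
Put $g=50$ on $[0,1]$, and
$$g(t)=50\,\alpha_j\ell_j^{-2}g_1(t/\alpha_j),\qquad H_{j-1}\le t\le H_j.$$
The choice of $\ell_j$ makes $g$ continuous. At $H_j$, $j\ge1$, the slope jumps from $50p\ell_j^{-2}$ to $50p\kappa_j\ell_j^{-2}$. So $g$ is convex and nondecreasing. It is superlinear, because $g(H_j)/H_j\ge50\ell_j^{-2}$. Moreover,
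$$\int_{H_{j-1}}^{H_j}\frac{dt}{g(t)}\le\ell_j^2\big(\gamma L_j^2+\log h_j\big)\le C_n\ell_{j-1}^2,$$
and these bounds are summable.

Let $\vartheta$ be a smooth probability density supported in $(1/2,1)$, and put
$$f(t)=4\int g(st)\vartheta(s)\,ds.$$
Then $f$ is smooth and admissible, and $f=200$ on $[0,1]$. Since $tg'\le2g$, we have $g(st)\ge g(t)/4$ for $s\ge1/2$. So $f\ge g$, and $1/f$ is integrable. The function $tg'(t)-g(t)$ is nondecreasing, and $tg_1'(t)-g_1(t)=\frac2\gamma\min(t,1)^p$. Hence $b=tf'-f$ satisfies $b=-200$ on $[0,1]$, and
\begin{equation}\label{e:b}
b(t)\,t\le\frac{400}\gamma\,\alpha_j^2\ell_j^{-2}\,\Pi(t/\alpha_j),\qquad H_{j-1}<t\le H_j.
\end{equation}

\medskip\noindent
\emph{Step 3: the solution.}
Let $U_j(x)=\alpha_jU(x/\ell_j)$, where $U$ is given by Proposition \ref{p:block} for $L=L_j$. Then $H_{j-1}\le U_j\le H_j$. We have $U_j=H_{j-1}$ for $|x|\ge R_n\ell_{j-1}$, and $U_j=H_j$ on $P_j$. Also $-\Delta U_j\le g(U_j)\le f(U_j)$.

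Define $u=U_j$ on $P_{j-1}\setminus P_j$ for $j\ge1$. Outside $P_0$, let $u$ be the radial solution of $-\Delta u=200$ with value $1$ and zero gradient on $\partial P_0$. Let $B$ be the ball bounded by its first zero. Then $u$ is $C^{1,1}$ on $\overline B$ away from the origin. The function
$$V=\frac{\Delta u+f(u)}{u}$$
is nonnegative, vanishes outside $P_0$, and is bounded away from the origin.

We have $u=H_j$ for $R_n\ell_j\le|x|\le r_j$, and $u\ge H_j$ on $P_j$. So (c) follows from \eqref{e:mass}. For (d), let $\chi_j$ rise linearly from $0$ to $1$ on $R_n\ell_j\le|x|\le2R_n\ell_j$. The integral in (d) is then at most $C_nc_j$.

\medskip\noindent
\emph{Step 4: stability.}
Let $\varphi\in C_c^\infty(B\setminus\{0\})$ and $\eta=\varphi/u$. Integration by parts gives the ground state identity
$$Q(\varphi):=\int|\nabla\varphi|^2+(V-f'(u))\varphi^2=\int u^2|\nabla\eta|^2-\int b(u)u\,\eta^2.$$
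Put
$$X_j=\alpha_j^2\ell_j^{-2}\int_{\{U_j>H_{j-1}\}}\Pi(U_j/\alpha_j)\,\eta^2.$$
Rescale Proposition \ref{p:block}(c), and apply Lemma \ref{l:anchor} with $w=U_j^2/H_{j-1}^2$, $\rho=R_n\ell_{j-1}$ and $r=r_{j-1}$. We obtain
$$X_j+L_jc_j\av{\eta^2}{P_j}\le3C_0\int_{P_{j-1}}U_j^2|\nabla\eta|^2+C_nc_{j-1}\av{\eta^2}{A_{j-1}},$$
where $C_n$ does not depend on $r_0$ or on the $L_i$.

We sum over $j\ge1$; only finitely many terms are nonzero. Since $H_{j+1}\ge2H_j$, we have $\sum_j{\bf1}_{P_{j-1}}U_j^2\le3u^2$. Also $\av{\eta^2}{A_j}\le2\av{\eta^2}{P_j}$. Requiring $L_j\ge2C_n+2$, we get
\begin{equation}\label{e:sum}
\sum_{j\ge1}X_j+\sum_{j\ge1}c_j\av{\eta^2}{A_j}\le9C_0\int u^2|\nabla\eta|^2+C_n\av{\eta^2}{A_0}.
\end{equation}
On $\{H_{j-1}<u\le H_j\}$ we have $u=U_j$, and $u=1$ on $A_0$. So by \eqref{e:b},
$$\int b(u)u\,\eta^2\le\frac{400}\gamma\sum_{j\ge1}X_j-200|A_0|\av{\eta^2}{A_0}.$$
Fix $r_0$ so large that $200|A_0|>400C_n/\gamma$. Then \eqref{e:gamma} and \eqref{e:sum} yield numbers $\eps_j>0$ with
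\begin{equation}\label{e:coercive}
Q(\varphi)\ge\sum_{j\ge0}\eps_j\int_{A_j}\varphi^2.
\end{equation}

\medskip\noindent
\emph{Step 5: the function $\psi$.}
Choose a smooth $S\ge0$ on $B\setminus\{0\}$ that vanishes outside $\bigcup_{j\ge1}A_j$, is positive on the shells named in (b), and satisfies $\sum_j\eps_j^{-1}\int_{A_j}S^2<\infty$. By \eqref{e:coercive}, the principal Dirichlet eigenvalue of $-\Delta+V-f'(u)$ in $B\setminus\overline B_{r_l/8}$ is positive for each $l\ge1$. Let $\psi^{(l)}$ solve the second equation in \eqref{e:system} there, with zero boundary values. These functions are positive and increase with $l$.

From $Q(\psi^{(l)})=\int S\psi^{(l)}$ and \eqref{e:coercive}, they are bounded in $L^2(A_0)$. By Harnack's inequality they converge locally uniformly in $B\setminus\{0\}$ to a solution $\psi$. They are harmonic in $B\setminus\overline P_0$ and vanish on $\partial B$, so the same holds for $\psi$. \qed

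\section{Replacing the potential by holes}\label{s:holes}

We remove $V$ one shell at a time. After each step we return exactly to the functions of Proposition \ref{p:model} near the origin. This is possible because $V$ and $S$ are strictly positive in a shell, where they can absorb a small error.

\begin{proposition}\label{p:holes}
There are pairwise disjoint closed balls in $B\setminus\{0\}$, accumulating only at $0$, with the following property. Let $\Omega$ be $B$ without these balls and the origin. There is a positive $\bar u\in C^2(\Omega)$, continuous on $\overline\Omega\setminus\{0\}$ and zero on $\partial\Omega\setminus\{0\}$, such that
$$-\Delta\bar u=f(\bar u),\qquad\int f'(\bar u)\varphi^2\le\int|\nabla\varphi|^2\quad\text{for all }\varphi\in C_c^\infty(\Omega).$$
Extended by zero, it satisfies $\bar u\le u+1$ and $\bar u-u\in L^2(B)$.
\end{proposition}

\pf We construct decreasing domains $D_j$, each equal to $B$ minus finitely many disjoint closed balls, and quadruples $(u_j,\psi_j,V_j,S_j)$ such that:
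\begin{itemize}
\item[(i)] the quadruple satisfies Proposition \ref{p:model}(a) with $D_j$ in place of $B$;
\item[(ii)] $B_{r_j/8}\subset D_j$, and the quadruple equals $(u,\psi,V,S)$ in $B_{r_j/8}$;
\item[(iii)] $V_j=0$ for $|x|>r_j$.
\end{itemize}
The functions $u_j$ and $\psi_j$ are extended by zero outside $D_j$. For $j=0$ take $D_0=B$ and $(u,\psi,V,S)$.

Suppose that stage $j$ is given. Put $\tau=r_{j+1}/8$, $H=H_{j+1}$ and $O=D_j\setminus\overline B_\tau$. For $\tau/2<|x|<8\tau$ we have $u_j=H$ and $V_j=f(H)/H$, and $\psi_j=\psi$ is smooth. In $O$ write
$$V_j=V'+V'',\qquad V'=V_j{\bf1}_{\{|x|>6\tau\}}.$$
Let $F_i$ be the sets given by Theorem \ref{t:dm} for $O$ and $V'$. For large $i$ they lie in $\{5\tau<|x|<2r_j\}$. Let $G_i$ be the Dirichlet inverse of $-\Delta+V''$ in $O\setminus F_i$, and $G_\infty$ that of $-\Delta+V_j$ in $O$.

In $O$, $\psi_j$ is a positive supersolution of $-\Delta+V_j-f'(u_j)$ and is not a solution. So the principal Dirichlet eigenvalue of this operator in $O$ is positive. Hence, for small $\eps>0$, the weight $W=f'(u_j+\eps)+\eps$ satisfies $\|W^{1/2}G_\infty W^{1/2}\|<1$. By \eqref{e:norm},
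\begin{equation}\label{e:contr}
\limsup_{i\to\infty}\|W^{1/2}G_iW^{1/2}\|<1.
\end{equation}

\medskip\noindent
\emph{The nonlinear equation.}
Let $\hat f(x,t)=f(\min(t_+,u_j(x)+\eps))$. Its Lipschitz constant in $t$ is at most $W(x)$. Take $\zeta\in C_c^\infty(B_{2\tau})$ equal to $1$ near $\overline B_\tau$. By \eqref{e:contr}, for large $i$ the maps
$$v\mapsto H\zeta+G_i\big(\hat f(\cdot,v)+H\Delta\zeta-HV''\zeta\big)$$
are contractions of $L^2(O,W\,dx)$ with a common constant less than $1$. The map with $G_\infty$ in place of $G_i$ fixes $u_j$. So the fixed points $u^i$ converge to $u_j$ in $L^2(O)$. They solve
$$-\Delta u^i+V''u^i=\hat f(\cdot,u^i)\quad\text{in }O\setminus F_i,$$
and equal $H$ on $\partial B_\tau$ and $0$ on the rest of the boundary. By the maximum principle they are positive in $O\setminus F_i$ and uniformly bounded. There are no new holes in $\{|x|\le5\tau\}$ or in $\{|x|\ge2r_j\}$. So elliptic regularity up to the boundary gives $u^i\to u_j$ uniformly on $\{\tau\le|x|\le4\tau\}$ and on $\{|x|\ge3r_j\}$.

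We claim that
\begin{equation}\label{e:upper}
\sup_O\,(u^i-u_j)_+\to0.
\end{equation}
Extended by zero, $u^i$ satisfies $-\Delta u^i\le\Lambda:=\sup\hat f$ in the sense of distributions in $\{|x|>\tau\}$. Hence
$$u^i(x)\le\av{u^i}{B(x,r)}+\Lambda r^2\qquad\text{for }|x|\ge2\tau,\ r<\tau.$$
Let $i\to\infty$ and then $r\to0$, using the $L^2$ convergence and the uniform continuity of $u_j$ on $\{|x|\ge\tau\}$. This gives \eqref{e:upper}. So for large $i$ we have $\hat f(\cdot,u^i)=f(u^i)$ and $f'(u^i)\le W$.

\medskip\noindent
\emph{The linear equation.}
In the same way, the maps
$$v\mapsto\zeta\psi+G_i\big(f'(u^i)v+S_j+\Delta(\zeta\psi)-V''\zeta\psi\big)$$
are uniform contractions. Since $f'(u^i)\to f'(u_j)$ boundedly and in measure, their fixed points $\psi^i$ converge to $\psi_j$ in $L^2(O)$. They solve
$$-\Delta\psi^i+(V''-f'(u^i))\psi^i=S_j\quad\text{in }O\setminus F_i,$$
and equal $\psi$ on $\partial B_\tau$ and $0$ on the rest of the boundary. By \eqref{e:contr} this operator is coercive, so $\psi^i>0$ in $O\setminus F_i$. By interior regularity, $u^i\to u$ and $\psi^i\to\psi$ in $C^2$ on the shell
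$$A=\{2\tau\le|x|\le3\tau\}.$$

\medskip\noindent
\emph{Gluing.}
Take a smooth $0\le\beta\le1$ with $\beta=0$ for $|x|\le2\tau$ and $\beta=1$ for $|x|\ge3\tau$. Put $D_{j+1}=D_j\setminus F_i$ and
$$u_{j+1}=\beta u^i+(1-\beta)u,\qquad\psi_{j+1}=\beta\psi^i+(1-\beta)\psi.$$
Define $V_{j+1}$ and $S_{j+1}$ by the equations \eqref{e:system}. They equal $V$ and $S$ for $|x|<2\tau$, and $V''$ and $S_j$ for $|x|>3\tau$. On $A$ they converge uniformly, as $i\to\infty$, to $V$ and $S$. These are strictly positive on $A$ by Proposition \ref{p:model}(b). So (i)--(iii) hold at stage $j+1$ for large $i$. We take $i$ so large that also
$$\|u_{j+1}-u_j\|_{L^2(B)}\le2^{-j-1},\qquad u_{j+1}\le u_j+2^{-j-1},\qquad\sup_{|x|\ge3r_j}|u_{j+1}-u_j|\le2^{-j-1}.$$

\medskip\noindent
\emph{The limit.}
Let $\Omega=\bigcap_jD_j\setminus\{0\}$. The balls removed at stage $j+1$ lie in $B_{2r_j}$, so the holes are locally finite in $\overline B\setminus\{0\}$. Thus $\Omega$ is open and connected. The $u_j$ converge to a function $\bar u$, uniformly outside every neighborhood of $0$. We have $\bar u\le u+1$ and $\bar u-u\in L^2(B)$.

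On each compact subset of $\Omega$, $V_j=0$ for large $j$. So $-\Delta\bar u=f(\bar u)$, and in particular $\bar u>0$ in $\Omega$. Let $\varphi\in C_c^\infty(\Omega)$. For large $j$, the positive supersolution $\psi_j$ gives $\int f'(u_j)\varphi^2\le\int|\nabla\varphi|^2$. Letting $j\to\infty$ finishes the proof. \qed

\section{Proof of Theorem \ref{t:1}}\label{s:thm1}

Let $\Omega$ and $\bar u$ be as in Proposition \ref{p:holes}. Since $q\le2$, $\bar u-u\in L^2(B)$ and $u\notin L^q(B)$, we have $\bar u\notin L^q(\Omega)$. In particular $\bar u$ is unbounded. We show that $\lambda^*=1$ and $u^*=\bar u$.

We use the concave truncation of Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}. Let $\Theta(t)=\int_0^tds/f(s)$, which is bounded. For $0<\lambda<1$ put $\Psi=\Theta^{-1}(\lambda\Theta)$. Then $\Psi$ is bounded, $\Psi(t)\le t$, and
$$\Psi'=\frac{\lambda f(\Psi)}{f},\qquad\Psi''=\frac{\lambda f(\Psi)\big(\lambda f'(\Psi)-f'\big)}{f^2}\le0.$$
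Hence $-\Delta\Psi(\bar u)\ge\lambda f(\Psi(\bar u))$. By Section \ref{s:prelim}, $u_\lambda$ exists and $u_\lambda\le\bar u$. Thus $\lambda^*\ge1$, and $v=\lim_{\lambda\uparrow1}u_\lambda$ satisfies $-\Delta v=f(v)$ and $0\le v\le\bar u$.

Let $w=\bar u-v$. This function is nonnegative and superharmonic, and it vanishes continuously on $\partial\Omega\setminus\{0\}$. By boundary regularity it is smooth up to this part of the boundary. By convexity,
$$-\Delta w-f'(\bar u)w=-R,\qquad R:=f(v)-f(\bar u)-f'(\bar u)(v-\bar u)\ge0.$$
Let $\chi_j$ be as in Proposition \ref{p:model}(d). Then $w\chi_j\in H^1_0(\Omega)$, and the stability of $\bar u$ gives
$$0\le\int|\nabla(w\chi_j)|^2-f'(\bar u)w^2\chi_j^2=\int w^2|\nabla\chi_j|^2-\int\chi_j^2wR.$$
Since $0\le w\le u+1$, the first integral on the right tends to $0$. Therefore $wR=0$ in $\Omega$.

Choose $t_0>0$ with $f''(t_0)>0$. The function $\bar u$ is unbounded, vanishes on $\partial B$, and is continuous on the connected set $\Omega$. So $\bar u(x_1)=t_0$ for some $x_1\in\Omega$. If $w(x_1)>0$, then $R(x_1)>0$, which is impossible. Hence $w(x_1)=0$, and $w\equiv0$ by the minimum principle.

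Thus $v=\bar u$ is unbounded. If $\lambda^*>1$, we would have $v\le u_1\in L^\infty(\Omega)$. So $\lambda^*=1$ and $u^*=\bar u$, which proves (a) and (b). A dilation turns $B$ into the unit ball and only multiplies $\lambda^*$ by a constant. \qed

\section{Proof of Theorem \ref{t:2}}\label{s:thm2}

Let $\lambda^*/2\le\lambda<\lambda^*$ and $u=u_\lambda$. It suffices to bound
$$\EE=\int_\Omega|\nabla u|^2=\lambda\int_\Omega f(u)u$$
independently of $\lambda$. In this section $C$ may depend on $n$, $\Omega$ and $f$. It does not depend on $\lambda$ or on the parameters $T\ge2$ and $K\ge2$ chosen below.

Take a Whitney covering of $\Omega$ by balls $B_i'=B(x_i,\delta_i/8)$, where $\delta_i=\delta(x_i)$, such that the balls $B_i''=B(x_i,\delta_i/2)$ have bounded overlap. Let $m_i=\av{u}{B_i''}$. By \eqref{e:hardy},
\begin{equation}\label{e:whitney}
\sum_im_i^2\delta_i^{n-2}\le C\sum_i\delta_i^{-2}\int_{B_i''}u^2\le C\EE.
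\end{equation}

\medskip\noindent
\emph{Values far above the mean.}
We claim that
\begin{equation}\label{e:tail}
\lambda\int_{B_i'}f(u)u\le Cm_i^2\delta_i^{n-2},\qquad\lambda\int_{B_i'\cap\{u>Tm_i\}}f(u)u\le CT^{-\eps_1}m_i^2\delta_i^{n-2},
\end{equation}
where $\eps_1=\eps_0/(2+\eps_0)$. Rescale so that $B_i''=B_1$ and $m_i=1$. The rescaled function, still denoted by $u$, is a stable solution for another nonnegative nonlinearity. By Theorem \ref{t:cfrs} and Poincar\'e's inequality, its norm in $W^{1,2+\eps_0}(B_{1/2})$ is at most $C$.

Let $\zeta\in C_c^\infty(B_{1/2})$ be nonnegative and equal to $1$ on $B_{1/4}$. Testing the equation with $\zeta u$ gives the first inequality. For the second, test with $\zeta(u-T/2)_+$, and note that $u\le2(u-T/2)_+$ where $u>T$. By H\"older's and Chebyshev's inequalities,
$$\int_{B_{1/4}\cap\{u>T\}}(-\Delta u)u\le C\int_{B_{1/2}\cap\{u>T/2\}}\big(|\nabla u|^2+u^2\big)\le CT^{-\eps_1}.$$

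\medskip\noindent
\emph{The remaining values.}
Suppose that $K\delta_i\le\delta(x_0)$. Follow the John curve from $x_i$ to the first point $x_i'$ with $\delta(x_i')=K\delta_i$. This arc has length at most $K\delta_i/c_J$, and $\delta\ge c_J\delta_i/(1+c_J)$ on it. Since $u$ is positive and superharmonic, the mean value inequality along a chain of balls gives
$$u\ge s_i:=c_Km_i\quad\text{on }B(x_i',K\delta_i/2),$$
where $c_K>0$ depends only on $n$, $c_J$ and $K$. Use the first eigenfunction of this ball in \eqref{e:stable}. We get
\begin{equation}\label{e:slope}
\lambda f'(s_i)\le CK^{-2}\delta_i^{-2}.
\end{equation}

Consider a point of $B_i'$ at which $u\le Tm_i$. By convexity, $f(u)\le f(0)+uf'(u)$. If $f'(u)\le2f'(s_i)$, then \eqref{e:slope} gives $\lambda uf'(u)\le CK^{-2}\delta_i^{-2}u$. If $f'(u)>2f'(s_i)$, then $u>s_i$, and convexity gives
$$b(u)+f(0)\ge b(u)-b(s_i)\ge s_i\big(f'(u)-f'(s_i)\big)\ge\frac{c_K}{2T}\,uf'(u).$$
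In both cases
\begin{equation}\label{e:point}
\lambda f(u)u\le CK^{-2}\delta_i^{-2}u^2+C_{K,T}\big(1+b_+(u)\big)u.
\end{equation}

\medskip\noindent
\emph{Summation.}
There are only finitely many $i$ with $K\delta_i>\delta(x_0)$. By \eqref{e:budget} and the first inequality in \eqref{e:tail}, they contribute at most $C_K$ to $\EE$. For the other $i$ we add the second inequality in \eqref{e:tail} and the integral of \eqref{e:point}. With \eqref{e:whitney} and \eqref{e:budget} this gives
$$\EE\le C\big(T^{-\eps_1}+K^{-2}\big)\EE+C_{K,T}.$$
Choose $T$ and $K$ so that the coefficient of $\EE$ on the right is at most $1/2$. Since $\EE<\infty$, we obtain $\EE\le2C_{K,T}$. So the $u_\lambda$ are bounded in $H^1_0(\Omega)$, and $u^*\in H^1_0(\Omega)$. \qed

\begin{thebibliography}{99}

\bibitem{AE} H.~Aikawa and M.~Ess\'en, \emph{Potential Theory -- Selected Topics}, Lecture Notes in Math. 1633, Springer, 1996.

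\bibitem{An} A.~Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, \emph{J. London Math. Soc.} (2) {\bf 34} (1986), 274--290.

\bibitem{BCMR} H.~Brezis, T.~Cazenave, Y.~Martel and A.~Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, \emph{Adv. Differential Equations} {\bf 1} (1996), 73--90.

\bibitem{BV} H.~Brezis and J.~L.~V\'azquez, Blow-up solutions of some nonlinear elliptic problems, \emph{Rev. Mat. Univ. Complut. Madrid} {\bf 10} (1997), 443--469.

\bibitem{Ca} X.~Cabr\'e, Stable solutions to reaction-diffusion elliptic problems, arXiv:2603.03161.

\bibitem{CFRS} X.~Cabr\'e, A.~Figalli, X.~Ros-Oton and J.~Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, \emph{Acta Math.} {\bf 224} (2020), 187--252.

\bibitem{CS} X.~Cabr\'e and M.~Sanch\'on, Geometric-type Sobolev inequalities and applications to the regularity of minimizers, \emph{J. Funct. Anal.} {\bf 264} (2013), 303--325.

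\bibitem{CM} D.~Cioranescu and F.~Murat, Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar, Vol.~II}, Pitman, 1982, 98--138.

\bibitem{DM} G.~Dal Maso and A.~Malusa, Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains, \emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf 125} (1995), 99--114.

\bibitem{Du} L.~Dupaigne, \emph{Stable Solutions of Elliptic Partial Differential Equations}, Chapman \& Hall/CRC, 2011.

\bibitem{E1} I.~U.~Erneta, Energy estimate up to the boundary for stable solutions to semilinear elliptic problems, arXiv:2305.07058.

\bibitem{E2} I.~U.~Erneta, Boundary H\"older continuity of stable solutions to semilinear elliptic problems in $C^{1,1}$ domains, arXiv:2305.07062.

\bibitem{JL} D.~D.~Joseph and T.~S.~Lundgren, Quasilinear Dirichlet problems driven by positive sources, \emph{Arch. Rational Mech. Anal.} {\bf 49} (1973), 241--269.

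\bibitem{Ne} G.~Nedev, Regularity of the extremal solution of semilinear elliptic equations, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 330} (2000), 997--1002.

\bibitem{Vi} S.~Villegas, Boundedness of extremal solutions in dimension 4, \emph{Adv. Math.} {\bf 235} (2013), 126--133.

\bibitem{YZ} B.~Yu and Y.~Zhou, Singular extremal solutions on thin ellipsoids with varying nonlinearities, arXiv:2609.06673.

\end{thebibliography}

\end{document}
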